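# The sharp stability constant in the Blaschke–Lebesgue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best constant in the linear stability estimate for the Blaschke–Lebesgue theorem in the Euclidean plane. The only nontrivial extremal body is the regular Reuleaux pentagon. The same body is extremal on the sphere and in the hyperbolic plane for all sufficiently small widths. In all three geometries, we also find a closed formula for the best constant in the limit of small area deficit.

## 1. Introduction

Let $K$ be a body of constant width $D$ in $\mathbb R^2$, $H^2$ or $S^2$, with $D<\pi/2$ on $S^2$. Put
$$\Delta(K)=\operatorname{area}K-\operatorname{area}U,\qquad \delta(K)=\min_U d_H(K,U),$$
where $U$ ranges over the Reuleaux triangles of width $D$ and $d_H$ is the Hausdorff distance. The Blaschke–Lebesgue theorem says that $\Delta(K)\ge0$, with equality only for Reuleaux triangles. See [BS] for a proof in all three planes, and for the earlier work of Araújo, Leichtweiss and K. Bezdek.

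**Previous results.** Groemer [G] proved stability estimates in $\mathbb R^2$. Böröczky and Sagmeister [BS, Theorem 1.3] proved $\delta\le c(D)\Delta$ in all three planes and showed that the linear order is optimal. They did not compute a constant. Fodor and Sagmeister [FoS] recently extended the linear estimate to ball convex bodies of given minimal width, again with unspecified constants. Freyer and Sagmeister [FrS] treated spherical widths above $\pi/2$. Henrot and Lucardesi [HL] found the least Euclidean area for given constant width and inradius. To my knowledge, the optimal $c(D)$ was not known in any of the geometries, even asymptotically.

**New results.** Define
$$L_5=\frac{\sqrt3-\tan36^\circ}2=0.5027541\ldots,\qquad \delta_5=\frac{L_5^2}{2(1+L_5)}=0.0840994\ldots,$$
$$\Delta_5=\frac{\sqrt3-5\tan18^\circ}2=0.0537261\ldots,\qquad C=\frac{\delta_5}{\Delta_5}=1.5653\ldots$$

**Theorem A.** *Every body $K\subset\mathbb R^2$ of constant width $D$ satisfies*
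$$\delta(K)\le \frac CD\,\Delta(K).$$
*Equality holds if and only if $K$ is a Reuleaux triangle or a regular Reuleaux pentagon.*

Thus the optimal Euclidean constant in [BS, Theorem 1.3] is $\theta=\frac{\pi-\sqrt3}2CD\approx1.1032\,D$.

**Theorem B.** *There is $D_0>0$ such that every body $K$ of constant width $D<D_0$ in $S^2$ or $H^2$ satisfies*
$$\delta(K)\le\frac{\delta(P_D)}{\Delta(P_D)}\,\Delta(K),$$
*where $P_D$ is the regular Reuleaux pentagon of width $D$ in that plane. The equality cases are those of Theorem A.*

**Theorem C.** *For every $D>0$, with $D<\pi/2$ on $S^2$,*
$$\lim_{\varepsilon\to0}\ \sup_{0<\Delta(K)\le\varepsilon}\frac{\delta(K)}{\Delta(K)}=\frac{\sqrt{1+2\operatorname{cn}D}}{2\operatorname{sn}D}.$$
*Here $(\operatorname{sn}D,\operatorname{cn}D)$ is $(D,1)$ in $\mathbb R^2$, $(\sin D,\cos D)$ on $S^2$, and $(\sinh D,\cosh D)$ in $H^2$.*

The number $D_0$ comes from a compactness argument. I do not determine the best global constant in the curved planes for larger widths.

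The quadratic formula for area used below is classical (see [H]). So are the circumscribed regular hexagon behind the case $n=3$ of Section 3 (see [C]) and the passage from a bounded real function to a Schur function. All numerical inequalities can be checked with a calculator.

## 2. Two lemmas

A *diameter* of $K$ is a chord of length $D$. We use the standard facts that $K=\bigcap_{x\in K}B(x,D)$ and that every normal line of $K$ contains a diameter [BS, Section 4]. They give
$$\max_{x\in K}d(v,x)=D+d(v,K)\qquad(v\notin K).\tag{1}$$
Hence, for two bodies of constant width $D$, both one-sided Hausdorff distances equal $\max d(x,y)-D$, where $x$ and $y$ range over the two bodies. On $S^2$ we only need, and assume, $\delta(K)<\pi/2-D$. This keeps the distances that occur below $\pi$.

A *triple* is the vertex set $\{v_1,v_2,v_3\}$ of an equilateral triangle of side $D$.

**Lemma 1.** *The minimum of $\max_i d(v_i,K)$ over all triples is $\delta(K)$. For a minimizing triple the three distances are equal.*

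*Proof.* Let $\mu$ be the minimum. Clearly $\mu\le\delta(K)$. Take a minimizing triple and its Reuleaux triangle $U$. If $\mu=0$, then $K\subset U$, so $K=U$. Assume $\mu>0$.

The function $d(\cdot,K)$ is $C^1$ near the points at distance $\mu$. Suppose $v_1,v_2$ are at distance $\mu$. The two gradients cannot both lie along the line $v_1v_2$, since that line would contain a diameter and $d(v_1,v_2)$ would be $0$ or $D+2\mu$. Say the gradient at $v_1$ is transversal. Moving $v_2$ towards $K$ and adding a suitable rotation about $v_2$ decreases both distances. A single distance can also be decreased. By minimality, all three distances equal $\mu$.

Choose $x\in K$ and $y\in U$ with $d(x,y)=D+d_H(K,U)$. The segment $[x,y]$ is normal to both bodies, so it contains diameters $[x,x']$ of $K$ and $[y',y]$ of $U$. One of $y,y'$ is a vertex of $U$.

If $y'$ is a vertex, it lies at distance $\mu$ beyond $x'$, so $d(x,y)=2D+\mu$. Every vertex $v$ has $d(x,v)\le D+\mu$ and $d(v,y)\le D$, which forces $v=y'$. This is absurd. So $y$ is a vertex, and $d_H(K,U)=d(y,K)=\mu$. ∎

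A *sinusoid* is a function $a\cos x+b\sin x$. For $0<\beta\le\pi/4$, the Dirichlet Green function of $-d^2/dx^2-1$ on $[-\beta,\beta]$ is
$$G(x,y)=G(y,x)=\frac{\sin(\beta+x)\sin(\beta-y)}{\sin2\beta}\qquad(x\le y).$$
We also write $G$ for the integral operator, and put $g=G1=\cos x/\cos\beta-1$. The formula gives
$$G(x,y)\le G(y,y)=\frac{\cos y+\cos\beta}{2\sin\beta}\,g(y)\le\frac12\cot\frac\beta2\;g(y),\tag{2}$$
$$G(x,y)\ge \frac{G(x,0)G(0,y)}{G(0,0)}.\tag{3}$$
If $\beta=\pi/(2n)$ with $n\in\{3,5\}$, then
$$g(x)\le\frac{\tan\beta}n\cos nx.\tag{4}$$
Indeed, the right side minus the left vanishes at $\beta$, and it decreases on $[0,\beta]$ because $\sin nx/\sin x\ge1/\sin\beta$ there.

**Lemma 2.** *Let $w$ be continuous on $[-\beta,\beta]$, with $w(\pm\beta)\ge0$ and $w''+w\le0$ as a distribution. Put $[w]=\frac12\cot\beta\int w$. Then $w\ge0$ and*
$$\Bigl|w(x)-[w]\frac{\cos x}{\cos\beta}\Bigr|\le[w].$$

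*Proof.* Let $w=G(\cdot,y)$, so that $\int w=g(y)$. By (2), the expression inside the modulus takes the values $-[w],[w],-[w]$ at $-\beta,y,\beta$. Between consecutive points it is a sinusoid with opposite end values, hence monotone. This proves the claim for $G(\cdot,y)$.

Rescaling and letting $y\to\pm\beta$ proves it for $\sin(\beta\pm x)$. Every admissible $w$ is a nonnegative superposition of these functions. ∎

## 3. Two descriptions of the Euclidean area

In Sections 3–6 the plane is Euclidean and $D=1$. Put $e(\theta)=(\cos\theta,\sin\theta)$. The support function of $K$ is $h=\frac12+p$, where $p(\theta+\pi)=-p(\theta)$. The radius of curvature $\rho=h''+h$ takes values in $[0,1]$. We have
$$\operatorname{area}K=\frac\pi4-E,\qquad E=E(p)=\int_0^\pi(p'^2-p^2).$$
For the regular Reuleaux $n$-gon, $E$ equals $E_n=\frac n2\tan\frac\pi{2n}-\frac\pi4$. Thus $\Delta=E_3-E$ and $\Delta_5=E_3-E_5$, and
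$$4\pi E_3=1.01319\ldots,\qquad 4\pi E_5=0.338048\ldots$$

### Fourier coefficients

Write
$$\tfrac12-\rho=\frac2\pi\operatorname{Re}\sum b_ke^{ik\theta},\qquad \nu_k=\frac8{k^2-1},\qquad s=|b_3|,\quad t=|b_5|.$$
All such sums run over odd $k\ge3$. Up to a sinusoid, $4\pi p=\operatorname{Re}\sum\nu_kb_ke^{ik\theta}$. Parseval's identity gives
$$4\pi E=\sum\nu_k|b_k|^2,\qquad \sum|b_k|^2\le\pi^2/8.$$

The function $F(z)=\sum b_kz^k$ satisfies $|\operatorname{Re}F|\le\pi/4$ in the unit disk, so $|\tan F|\le1$. By Schwarz's lemma, $\tan F(z)=z^3\Phi(z^2)$, where $|\Phi|\le1$ and
$$\Phi(\zeta)=b_3+b_5\zeta+b_7\zeta^2+b_9'\zeta^3+\cdots,\qquad b_9'=b_9+b_3^3/3.$$
The Schwarz–Pick lemma and Parseval's identity give
$$t\le1-s^2,\qquad s^2+t^2+|b_7|^2+|b_9'|^2\le1.$$
Since $\nu_k\le\frac1{15}$ for $k\ge11$,
$$4\pi E\le\frac{\pi^2}{120}+\frac{14}{15}s^2+\frac4{15}t^2+\frac{|b_7|^2}{10}+\frac{|b_9|^2}{30}.$$
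Using $|b_9|^2\le3|b_9'|^2+s^6/6$, we obtain
$$4\pi E\le0.18225+\frac56s^2+\frac16t^2+\frac{s^6}{180}.\tag{5}$$
Inserting $t\le1-s^2$ gives
$$4\pi\Delta\ge0.6642-\frac{s^2}2-\frac{s^4}6-\frac{s^6}{180}.\tag{6}$$

### Interpolation

Fix $n\in\{3,5\}$ and $\beta=\pi/(2n)$. For $j\in\mathbb Z_n$ put $\phi_j=\phi+2\pi j/n$ and $I_j=\phi_j+[-\beta,\beta]$. These intervals and their antipodes tile the circle. Their endpoints are the *nodes*. Set
$$\rho_j(x)=\rho(\phi_j+x),\qquad N_j=\int_{-\beta}^\beta g\rho_j,\qquad N=\sum_jN_j.$$
Choose $\phi$ to minimize $N$. Since $\operatorname{Re}(b_ne^{in\phi})=1-\sum_j\int\rho_j\cos nx\,dx$ for every $\phi$, (4) gives
$$N\le\frac{\tan\beta}n(1-|b_n|).\tag{7}$$
Integration by parts gives $N=n\tan\beta-\sum_j\int_{I_j}h$. Differentiating in $\phi$ at the minimum yields
$$\sum_jp(\phi_j+\beta)=0.\tag{8}$$

Let $S$ agree with $p$ at the nodes and be a sinusoid between consecutive nodes. On $I_j$ we have $p-S=G(\frac12-\rho_j)$. Integration by parts shows that $S$ and $p-S$ are orthogonal for the quadratic form $E$. Hence
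$$E=E(S)+E_n-\Gamma,\qquad \Gamma=\sum_j\int\rho_j\,G(1-\rho_j)\ge0.\tag{9}$$

## 4. The range $s\ge0.22$

We show that $\delta\le1.565\,\Delta$ in this range.

### The case $s\ge0.8$

Take $n=3$. By (8), a translation makes $S=0$. So $\Delta=\Gamma$, and there is a Reuleaux triangle $U$ with $h_U-h=w_j:=G\rho_j$ on $I_j$. Here $[w_j]=\frac{\sqrt3}2N_j$.

Put $c=\frac2{\sqrt3}\sum_j[w_j]e(\phi_j)$. For $\theta\in I_j$ and $i\ne j$ we have $|\cos(\theta-\phi_i)|\le\sqrt3/2$. Lemma 2 therefore gives $|h_U-h-\langle c,e\rangle|\le\sum_j[w_j]$ on each $I_j$, and hence everywhere. With (7),
$$\delta\le\frac{\sqrt3}2N\le\frac{1-s}6.\tag{10}$$

Suppose $s\ge0.97$. Then $N<0.0058$. Since $0\le\rho_j\le1$, $g$ decreases in $|x|$, and $2\int_{\beta-0.11}^\beta g>0.0065$, we have $\int\rho_j<0.22$. By (2),
$$\Delta=N-\sum_j\int\rho_jG\rho_j\ge(1-0.11\cot15^\circ)N\ge0.58N.$$
Thus $\delta\le1.5\,\Delta$.

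Suppose $0.8\le s\le0.97$. Multiply the right side of (6) by $1.565$ and subtract $\frac{2\pi}3(1-s)$. The result is concave in $s$, exceeds $0.01$ at $0.8$, and exceeds $0.002$ at $0.97$. By (10), $\delta<1.565\,\Delta$.

### The case $0.22\le s\le0.8$

Rotate so that $b_3=s$. Let $T$ be the triangle with vertices $e(2\pi j/3)/\sqrt3$. Then $h_T(\theta)=\cos\xi/\sqrt3$, where $|\xi|\le\pi/3$ and $\cos3\xi=\cos3\theta$. Bounding the convex function $4c^3-3c$, $c>0$, below by its tangent at $\cos15^\circ$ gives
$$4\pi\bigl(h_T(\theta)-\tfrac12\bigr)\le0.099+0.8852\cos3\theta.\tag{11}$$

We may assume $\delta>0$. Lemma 1 and the minimax theorem give
$$\delta\le\min_{c\in\mathbb R^2}\max_\theta\bigl(h_T-h+\langle c,e\rangle\bigr)=\max_\ell\int(h_T-h)\,d\ell,$$
where $\ell$ ranges over probability measures on the circle with barycentre $0$. An extreme maximizer has at most three atoms. Two antipodal atoms give a value at most $0$. So it has three atoms $z_1,z_2,z_3$, with masses $\lambda_i>0$.

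Put $c_k=\sum\lambda_iz_i^k$, $x=|c_3|$ and $y=|c_5|$. We claim that
$$x+\frac y2\le\frac54,\qquad \sum\nu_k|c_k|^2\le0.6046(1+x).\tag{12}$$

With $\sigma=z_1+z_2+z_3$ and $\omega=z_1z_2z_3$, we have $c_{k+3}=\sigma c_{k+2}-\omega\bar\sigma c_{k+1}+\omega c_k$. Starting from $c_0=1$ and $c_{\pm1}=0$, we find
$$c_2=-\omega\bar\sigma,\qquad c_3=\omega(1-|\sigma|^2),\qquad c_5=c_3(\sigma^2-2\omega\bar\sigma).$$
With $a=|c_2|\le1$, this gives $x=1-a^2$ and $x+y/2\le(1-a^2)(1+a+a^2/2)$. The last function is concave on $[0,1]$, with value $1.2432$ and slope $-0.008$ at $a=0.4$. This proves the first inequality.

The vectors $\lambda_iz_i$ are the sides of a triangle. Let $\mathcal A$ be its area, and let $\theta_{ij}$ be the angle between $z_i$ and $z_j$. Then $\lambda_i\lambda_j\sin\theta_{ij}=2\mathcal A$ and $\sum_{i<j}\theta_{ij}=2\pi$. The Fourier series
$$\sum\nu_k\cos k\theta=2\cos\theta+4(\theta-\tfrac\pi2)\sin\theta\qquad(0\le\theta\le\pi)$$
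gives $\sum\nu_k|c_k|^2=8\pi\mathcal A$. Also
$$x=1-|c_2|^2=4\sum_{i<j}\lambda_i\lambda_j\sin^2\theta_{ij}=\frac{16\mathcal A^2}{\lambda_1\lambda_2\lambda_3}\ge432\mathcal A^2.$$
Hence $8\pi\mathcal A\le\frac{2\pi}{3\sqrt3}\sqrt x\le0.6046(1+x)$, which proves (12).

Now use (11), the bound $|b_kc_k|\le|b_k|^2+|c_k|^2/4$ for $k\ge7$, and (12):
$$\begin{aligned}4\pi\delta&\le0.099+(0.8852-s)x+\frac{ty}3+\sum_{k\ge7}\nu_k|b_kc_k|\\&\le0.2502+(1.0364-s)x-\frac{x^2}4+\frac{ty}3-\frac{y^2}{12}+4\pi E-s^2-\frac{t^2}3.\end{aligned}$$
For $\lambda\ge0$, add $\lambda(\frac54-x-\frac y2)\ge0$ and maximize over real $x,y$:
$$4\pi\delta\le0.2502+\tfrac54\lambda+\tfrac34\lambda^2+(1.0364-\lambda)^2-2(1.0364-\lambda)s-\lambda t+4\pi E.$$

For $0.22\le s\le0.45$, take $\lambda=1/3$ and use (5). Since $t\le0.9516$, we have $0.4275t^2-t/3<0.07$, and
$$4\pi(\delta-1.565\Delta)\le0.1964-1.406s+2.1375s^2+0.01425s^6.$$
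For $0.45\le s\le0.8$, take $\lambda=0$ and use (5) with $t\le1-s^2$:
$$4\pi(\delta-1.565\Delta)\le0.6337-2.0728s+1.2825s^2+0.4275s^4+0.01425s^6.$$
Each right side is convex and is less than $-0.003$ at both ends of its interval. This completes the range $s\ge0.22$.

## 5. An inequality that is sharp at the pentagon

Define
$$J(\psi)=p(\psi)-\frac{p(\psi+54^\circ)+p(\psi-54^\circ)}{2\cos54^\circ},$$
$$\epsilon(\psi)=\frac{p(\psi+54^\circ)-p(\psi-54^\circ)-2\sin54^\circ\,p(\psi+90^\circ)}{\cos54^\circ}.$$
Both are unchanged by translations of $K$. Put $J_5=\frac12(\sec18^\circ-1)$ and $L(r)=r+\sqrt{r^2+2r}$. Note that $L(\delta_5)=L_5$.

**Lemma 3.** *If $0.0796<r\le0.1$ and $r\le\delta(K)$, then for every $\psi$,*
$$J(\psi)-J_5-2\epsilon(\psi)^2\le L_5-L(r).$$

*Proof.* By continuity we may assume $r<\delta(K)$. Take $\psi=0$, and write $e_0=e(0)$, $R=1+r=\sec\gamma$ and $\tau=\tan\gamma$. Then $22.13^\circ<\gamma<25^\circ$ and $0.4068<\tau<0.46$. Translate so that $-re_0$ is the boundary point with outer normal $e_0$. Then $[-Re_0,-re_0]$ is a diameter and $d(0,K)=r$.

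*Step 1: two points of $K$.* For $|\omega|\le30^\circ$, put $\alpha_\pm=30^\circ\pm\omega$ and $v_\pm=-e(\pm\alpha_\pm)$. Then $\{0,v_+,v_-\}$ is a triple. By Lemma 1, the two open sets $\{\omega:d(v_\pm,K)>r\}$ cover the interval. Neither is the whole interval, because $-e_0\in K$. So they intersect, and we fix $\omega$ in both.

By (1) and convexity, $K$ contains points
$$a_\pm=v_\pm+R\,e(\pm\theta_\pm),\qquad -\pi<\theta_\pm\le\pi.$$
We locate $\theta_\pm$ using three distance constraints.

- If $\theta_\pm\neq\pi$, then $|a_\pm+Re_0|\le1$ reads $R\cos(\theta_\pm/2)\le\cos(\alpha_\pm-\theta_\pm/2)$. This excludes $\theta_\pm\le0$ and then gives $\theta_\pm\ge2\gamma$.
- From $|a_\pm|\le R$ we get $\cos(\theta_\pm-\alpha_\pm)\ge1/(2R)$. So $\bar\theta=(\theta_++\theta_-)/2<94^\circ$.
- From $|a_+-a_-|\le1=|v_+-v_-|$ we get $R\sin\bar\theta\le1$. So $\bar\theta\le90^\circ-\gamma$.

Together these give $2\gamma\le\theta_\pm\le180^\circ-4\gamma<92^\circ$.

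*Step 2: linear inequalities.* The function $h(\pm\theta)+\cos(\theta-\alpha_\pm)$ is the support function of a body containing $Re(\theta_\pm)$. Let $X_\pm\sin\theta+Y_\pm\cos\theta$ agree with it at $54^\circ$ and $90^\circ$. By sublinearity, this sinusoid dominates it on $[54^\circ,90^\circ]$.

Let $\theta'_\pm$ be the point of that interval nearest to $\theta_\pm$, and put $m_\pm=\cot\theta_\pm'\in[0,\tan36^\circ]$. Dropping the signs,
$$X+mY\ge1+m\tau+q,\qquad q:=\frac{R\cos(\theta-\theta')}{\sin\theta'}-1-m\tau.\tag{13}$$
There are three cases.

- If $\theta=\theta'$, then
$$q=\frac{(m-\tau)^2}{R\sqrt{1+m^2}+1+m\tau}\ge0.37(m-\tau)^2.$$
- If $\theta>90^\circ$, then $m=0$ and $q\ge R\cos2^\circ-1\ge0.37\tau^2$.
- If $\theta<54^\circ$, then $m=\tan36^\circ$ and
$$q\ge R\,\frac{\cos(54^\circ-2\gamma)-\cos(36^\circ-\gamma)}{\cos36^\circ}>0.0196>0.19(m-\tau)^2.$$
Here the numerator is concave in $\gamma$ and exceeds $0.0147$ at $22.13^\circ$ and at $25^\circ$.

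*Step 3: adding the inequalities.* Put $\chi=1-\cos\omega$ and $\sigma=J(0)-J_5-L_5+L(r)$, and write $\epsilon=\epsilon(0)$. Using $h(0)=-r$ and $\sec18^\circ=\tan18^\circ+\tan36^\circ$, we compute
$$X_++X_-=2-\chi,\qquad Y_+-Y_-=\epsilon-\sin\omega,\qquad \frac{Y_++Y_-}2=\tau-\sigma-\frac{\sqrt3}2\chi.$$
With $M=m_++m_-$ and $d=m_+-m_-$, adding the two inequalities (13) gives
$$q_++q_-\le\frac d2(\epsilon-\sin\omega)-M\sigma-\Bigl(1+\frac{\sqrt3}2M\Bigr)\chi.$$
This rules out $M=0$. Suppose the lemma fails, so that $\sigma>2\epsilon^2$. Use $|\sin\omega|\le\sqrt{2\chi}$ and maximize over $\chi$ and $\epsilon$:
$$q_++q_-<d^2\Bigl(\frac1{8+4\sqrt3M}+\frac1{32M}\Bigr).\tag{14}$$
In particular $d\ne0$, so at most one of $m_\pm$ equals $\tan36^\circ$. By Step 2 and Cauchy–Schwarz,
$$q_++q_-\ge\frac{d^2}{1/0.19+1/0.37}>\frac{d^2}8.$$
If $M\ge0.7$, the bracket in (14) is below $0.123$, a contradiction.

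If $M<0.7$, neither of $m_\pm$ equals $\tan36^\circ$, so $q_++q_-\ge0.185\,(d^2+(2\tau-M)^2)$. Then (14) gives
$$0.185(0.8-M)^2<d^2\Bigl(\frac1{32M}-0.06\Bigr).$$
This forces $M<0.53$, so the left side exceeds $0.013$. Since $|d|\le M$, the right side is at most $M/32-0.06M^2<0.005$. This is again a contradiction. ∎

**Lemma 4.** *The regular Reuleaux pentagon $P$ has $\delta(P)=\delta_5$. It has exactly five minimizing triples, one for each vertex. If that vertex has direction $\phi_j$ from the centre, the outer normals of $P$ through the points of the triple have directions $\phi_j$ and $\phi_j\pm(90^\circ+\gamma_5)$, where $\gamma_5=\arctan(L_5-\delta_5)\approx22.7^\circ$.*

*Proof.* In a vertex direction, $J=J_5$ and $\epsilon=0$. Lemma 3 therefore gives $r:=\delta(P)\le\delta_5$. Take a minimizing triple.

Suppose that the point of $P$ nearest to each $v_i$ is interior to an arc, with centre $a_i$. Near $v_i$ we then have $d(v,P)=|v-a_i|-1$. Any two diameters meet, so there is $c\in P\cap[a_1,v_1]\cap[a_2,v_2]$. By the triangle inequality, rotating the triple about $c$ does not increase the first two distances.

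If $c$ is off the line $a_3v_3$, a small rotation in one direction decreases the third distance. Otherwise $c\in[a_3,v_3]$, and a small rotation strictly decreases each distance with $a_i\ne c$ and preserves the others. Such an $i$ exists, because the triple has circumradius $1/\sqrt3\ne1+r$. Both cases contradict Lemma 1.

So we may assume $|v_1-a|=r$ for a vertex $a$. Choose coordinates with $a=\frac12\tan36^\circ\,e_0$ and with neighbouring vertices $a_\pm=\pm\frac12e(90^\circ)$. Write the other points of the triple as $v_\pm=v_1-e(\omega\pm30^\circ)$. Put $\chi=1-\cos\omega$ and
$$l=\Bigl|\tfrac{\sqrt3}2e(\omega)-a\Bigr|,\qquad\text{so that}\qquad l^2=L_5^2+\tfrac{\sqrt3}2\tan36^\circ\,\chi.$$
By (1), $|a_\pm-v_\pm|\le1+r$. The parallelogram law gives
$$(1+r)^2\ge1-\frac\chi2+\Bigl|\tfrac{\sqrt3}2e(\omega)-v_1\Bigr|^2\ge1-\frac\chi2+(l-r)^2.$$
Moreover,
$$(l-r)^2-(L_5-r)^2\ge(l^2-L_5^2)(1-r/L_5)\ge0.52\chi.$$
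Hence $(1+r)^2\ge1+(L_5-r)^2+0.02\chi$. This forces $r=\delta_5$, $\chi=0$ and $v_1=a+re_0$. Then $a_\pm-v_\pm=(L_5-\delta_5,\pm1)$, which gives the stated normals. ∎

## 6. The range $s\le0.22$ and the proof of Theorem A

Assume $s\le0.22$ and $\delta\ge C\Delta$. We show that $K$ is a regular Reuleaux pentagon.

Use the interpolation of Section 3 with $n=5$, and rotate so that $\phi=0$. On the ten nodes, $p$ is a combination of $\cos\theta$, $\sin\theta$, $\cos3\theta$, $\sin3\theta$ and $\sin5\theta$. The last coefficient vanishes by (8). After a translation, $p=\operatorname{Re}(ze^{3i\theta})$ at the nodes for some $z\in\mathbb C$.

Put $z_j=ze^{3i\phi_j}$ and $H_j=(G\rho_j)(0)$. A sinusoid with end values $a,b$ on an interval of length $36^\circ$ contributes $((a^2+b^2)\cos36^\circ-2ab)/\sin36^\circ$ to $E$. Direct substitution gives
$$E(S)=\frac{5\sqrt5}{2\sin36^\circ}|z|^2\le9.511|z|^2,$$
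$$J(\phi_j)=J_5-H_j+\sqrt5\operatorname{Re}z_j,\qquad \epsilon(\phi_j)=-\frac{\sqrt5}{\sin36^\circ}\operatorname{Im}z_j.\tag{15}$$
By (2) and (7),
$$\sum_jH_j\le\tfrac1{10}\cot9^\circ\tan18^\circ\,(1-t)\le0.20515(1-t).\tag{16}$$

Let $r=\min(C\Delta,0.1)$. By (6), $r>0.0796$. Lemma 3 gives
$$Q_j:=J(\phi_j)-J_5-2\epsilon(\phi_j)^2\le L_5-L(r)\qquad\text{for all }j.\tag{17}$$

**Step 1: a weighted average.** Write $b_3=se^{i\vartheta}$. Let $\langle\cdot\rangle$ be the average over $j$ with weights $\frac15(1+\cos(3\phi_j+\vartheta))$.

Put $b_k^*=b_ke^{-i\vartheta}$ if $k\equiv3\pmod{10}$, and $b_k^*=\bar b_ke^{-i\vartheta}$ if $k\equiv-3\pmod{10}$. Define
$$A=\sum_{k\equiv\pm3\ (20),\ k\ge17}\nu_kb_k^*,\qquad B=-\sum_{k\equiv\pm7\ (20)}\nu_kb_k^*.$$
The sums of $\nu_k^2$ over these two index sets are less than $0.0012$ and $0.0304$, respectively. To check this, add the terms with $k\le43$; all odd $k\ge47$ together contribute less than $0.00012$.

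Since $e^{10i\theta}=-1$ at the nodes,
$$4\pi ze^{-i\vartheta}=s+A+B.\tag{18}$$
Also $\langle(\operatorname{Im}z_j)^2\rangle=|z|^2/2$, so $8\pi\langle\epsilon^2\rangle\le1.152|s+A+B|^2$.

The map $p\mapsto J$ multiplies the $k$th harmonic by $1-\cos(k\cdot54^\circ)/\cos54^\circ$. This factor is $\frac{3+\sqrt5}2$ for $k\equiv\pm3\pmod{20}$ and $\frac{1-\sqrt5}2$ for $k\equiv\pm7\pmod{20}$. By (15), the unweighted mean of $J(\phi_j)-J_5$ is $-\frac15\sum H_j$. With (16), we obtain
$$4\pi\langle Q\rangle\ge-0.516(1-t)+\tfrac{3+\sqrt5}4(s+\operatorname{Re}A)+\tfrac{\sqrt5-1}4\operatorname{Re}B-1.152|s+A+B|^2.$$

Expand the square. Since $s\le0.22$, the coefficients of $\operatorname{Re}A$ and $\operatorname{Re}B$ have moduli at most $1.31$ and $0.31$. Put $W^2=\pi^2/8-t^2$. By Cauchy–Schwarz, the terms involving $A$ or $B$ have total modulus at most
$$0.071W+0.037W^2\le0.0235+0.091W^2\le0.136-0.091t^2.$$
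Therefore
$$4\pi\langle Q\rangle\ge1.309s-1.152s^2-0.652+0.516t+0.091t^2.\tag{19}$$

**Step 2: $t>0.895$.** The right side of (19) is at least $-0.652$, whereas $4\pi(L_5-L(0.1))<-0.69$. So (17) forces $r=C\Delta<0.1$. Then $\delta_5-r=C(E-E_5)$, and
$$L_5-L(r)=\Lambda(E-E_5)\qquad\text{with }5.46\le\Lambda\le5.67.\tag{20}$$
Indeed, $L$ is concave, and its secant slopes from $\delta_5$ to $0.1$ and to $0.0796$ are $3.490\ldots$ and $3.621\ldots$

Suppose $t\le0.895$. By (5), $4\pi(E-E_5)\le\frac56s^2-(0.15579-t^2/6)$, and the bracket is positive. So (17) and (20) give
$$4\pi\langle Q\rangle\le4.725s^2+0.91t^2-0.85.$$
Combined with (19), this yields
$$s(1.309-5.877s)+(0.198+0.516t-0.819t^2)\le0.$$
The first term is nonnegative for $s\le0.22$. The second is concave in $t$, positive at $0$, and greater than $0.003$ at $0.895$. This is a contradiction.

**Step 3: rigidity.** As $t>0.895$, we have $W<0.658$. By (18), $4\pi|z|\le0.22+\sqrt{0.0316}\,W$, so $|z|<0.027$. By (16), every $H_j<0.02155$. Hence (3) gives, for each $j$,
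$$\Gamma\ge\frac{H_j(g(0)-H_j)}{G(0,0)}\ge0.184H_j,$$
since $g(0)>0.05146$ and $G(0,0)<0.16246$. Thus $H_j\le5.44\,\Gamma$.

Choose $j$ with $|\arg z_j|\le36^\circ$, or any $j$ if $z=0$. By (15),
$$Q_j\ge1.809|z|-10|z|^2-5.44\,\Gamma.$$
By (9), (17) and (20), $Q_j\le54|z|^2-5.46\,\Gamma$. Therefore
$$|z|(1.809-64|z|)+0.02\,\Gamma\le0.$$
Since $64|z|<1.73$, we conclude that $z=0$ and $\Gamma=0$.

As $G>0$ in the open square, each $\rho_j$ is either $0$ almost everywhere or $1$ almost everywhere. The second option gives $H_j=g(0)$, which is too large. So every $\rho_j$ vanishes, and $K$ is the regular Reuleaux pentagon.

Together with Section 4, this shows that $\delta<C\Delta$ unless $K$ is a Reuleaux triangle or a regular Reuleaux pentagon. For the triangle both sides vanish. For the pentagon, equality holds by Lemma 4. Scaling gives Theorem A. ∎

## 7. The curved planes

### Linearization

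Fix $D$ and $n\in\{3,5\}$. Let $P_m$ be regular Reuleaux $n$-gons and $K_m$ bodies of constant width $D$, with $d_H(K_m,P_m)=O(\eta_m)$ and $0<\eta_m\to0$. The curvature is either fixed or tends to $0$ with $m$. In the second case the metrics converge smoothly to the Euclidean one, so all estimates below are uniform.

At each vertex $a_j$ of $P_m$, use polar coordinates $(\varrho,x)$ in which the opposite arc is $\varrho=D$, $|x|\le\beta_m$. Let $\beta=\lim\beta_m$.

In the projective (gnomonic or Klein) chart centred at $a_j$, the body $K_m$ is convex. Along a subsequence, $K_m/\eta_m$ converges locally to a closed convex set $\mathcal K_j$. This set is at finite Hausdorff distance from the tangent cone $\{Y:\langle Y,e(\pm\beta)\rangle\ge0\}$. Hence
$$f_j(x)=\inf_{Y\in\mathcal K_j}\langle Y,e(x)\rangle$$
is finite exactly for $|x|\le\beta$. There it is continuous and satisfies $f_j''+f_j\le0$.

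**Lemma 5.** *Along this subsequence the following hold.*

1. *For each diameter $a_ia_j$, the endpoint values of $f_i$ and $f_j$ in the directions of this diameter have nonnegative sum.*
2. *The point $\eta_mY$ of the chart at $a_j$ has distance $\eta_m\max_x(f_j(x)-\langle Y,e(x)\rangle)_++o(\eta_m)$ from $K_m$.*
3. *If $x_m\to x\in(-\beta,\beta)$, the ray from $a_j$ in direction $x_m$ leaves $K_m$ at $\varrho=D+\eta_mf_j(x)+o(\eta_m)$.*
4. *$\operatorname{area}K_m-\operatorname{area}P_m=\eta_m\operatorname{sn}D\sum_j\int f_j+o(\eta_m)$.*

*Proof.* Part 1 is the first variation of the condition $\operatorname{diam}K_m\le D$. Part 2 is the formula for the distance to $\mathcal K_j$ in terms of its support function.

For part 3, let $q_m$ have polar coordinates $(D+\lambda\eta_m,x_m)$. For $y$ near the origin of the chart,
$$d(y,q_m)=D+\lambda\eta_m-\langle y,e(x_m)\rangle+O(|y|^2).$$
If $\lambda>f_j(x)$, this exceeds $D$ for some $y\in K_m$ when $m$ is large, so $q_m\notin K_m$.

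Conversely, suppose $q_m\notin K_m$ infinitely often. Then there are $y_m\in K_m$ with $d(y_m,q_m)>D$. They tend to $a_j$, the only point of the polygon at distance $D$ from an interior point of the opposite arc. Since $|x|<\beta$, we have $\langle y_m,e(x_m)\rangle\ge c|y_m|-O(\eta_m)$ for some $c>0$. The expansion now shows that $y_m/\eta_m$ is bounded, and any limit point gives $f_j(x)\le\lambda$.

The symmetric difference of $K_m$ and $P_m$ lies within $O(\eta_m)$ of $\partial P_m$. Its part within a fixed small distance $\zeta$ of the vertices therefore has area $O(\zeta\eta_m)$. Part 4 follows from part 3 and dominated convergence in polar coordinates. ∎

An infinitesimal isometry $X$ defines sinusoids $X_j(x)=\langle X(a_j),e(x)\rangle$. Their endpoint values sum to zero along each diameter $a_ia_j$. Any family of sinusoids with this property has total integral $0$, because $\int X_j=\tan\beta\,(X_j(\beta)+X_j(-\beta))$.

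### Proof of Theorem C

Here $n=3$ and $\sin\beta=\operatorname{sn}(D/2)/\operatorname{sn}D$. So $\cot\beta=\sqrt{1+2\operatorname{cn}D}>1$, and the claimed limit is $\cot\beta/(2\operatorname{sn}D)$.

*Upper bound.* Let $0<\Delta(K_m)\to0$. By compactness and the equality case of the Blaschke–Lebesgue theorem, $\eta_m:=\delta(K_m)\to0$. Let $P_m$ be a nearest Reuleaux triangle.

A triangle is infinitesimally rigid. So any six endpoint values with zero sum along each side come from an infinitesimal isometry. By Lemma 5(1), we can choose $X$ so that each $w_j=f_j-X_j$ is nonnegative at both endpoints.

Let $X^{(i)}$ have endpoint values $1,1$ at $a_i$, and $-1,0$ at each of the other two vertices. Then $X^{(i)}_i=\cos x/\cos\beta$, and for $j\ne i$ we have $X^{(i)}_j=-\sin(\beta\pm x)/\sin2\beta\ge-1$. By Lemma 2, the field $Z=X+\sum_i[w_i]X^{(i)}$ satisfies
$$f_j-Z_j\le\sum_i[w_i]=\frac{\cot\beta}2\sum_i\int f_i.$$
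Move the vertices by the flow of $Z$ for time $\eta_m$. Lemma 1 and Lemma 5(2) give $1\le\frac12\cot\beta\sum_i\int f_i$. Since this applies to every subsequence, Lemma 5(4) yields
$$\limsup\frac{\delta(K_m)}{\Delta(K_m)}\le\frac{\cot\beta}{2\operatorname{sn}D}.$$
The same argument applies when the curvature tends to $0$ and $\delta(K_m)\to0$.

*Lower bound.* Use the Reuleaux pentagons of [BS, Example 1.4]. They arise from a Reuleaux triangle by keeping $a_1,a_2$, pushing the midpoint of the arc $a_1a_2$ outwards by $\eta$, and splitting $a_3$ into two vertices within $O(\eta)$ of $a_3$. For them
$$f_1=f_2=0,\qquad f_3(x)=\frac{\sin(\beta-|x|)}{\sin\beta},\qquad \Delta=2\eta\operatorname{sn}D\tan\frac\beta2+o(\eta).$$
A nearest Reuleaux triangle has its vertices within $O(\eta)$ of the $a_j$. Along a subsequence, the linearization of its third arc is thus a sinusoid $\sigma$, and Lemma 5(3) gives $\max|f_3-\sigma|\le\liminf\delta/\eta$.

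The functional $f\mapsto f(0)-\frac{f(\beta)+f(-\beta)}{2\cos\beta}$ vanishes at $\sigma$ and equals $1$ at $f_3$. Hence $\liminf\delta/\eta\ge\cos\beta/(1+\cos\beta)$. Dividing by $2\operatorname{sn}D\tan(\beta/2)$ gives $\cot\beta/(2\operatorname{sn}D)$. ∎

### Proof of Theorem B

Suppose the theorem fails. After rescaling, there are bodies $K_m$ of constant width $1$, in planes of curvature tending to $0$, with
$$\delta(K_m)\ge C_m\Delta(K_m).\tag{21}$$
Here $C_m\to C$ is the ratio for the regular Reuleaux pentagon, and no $K_m$ is a Reuleaux triangle or a regular Reuleaux pentagon.

A subsequence converges to a Euclidean body of constant width with $\delta\ge C\Delta$. By Theorem A, it is a Reuleaux triangle or a regular Reuleaux pentagon. The upper bound just proved excludes the triangle, since $\sqrt3/2<C$.

Let $P_m$ be a regular Reuleaux pentagon nearest to $K_m$, and put $\eta_m=d_H(K_m,P_m)$. Then $0<\eta_m\to0$, and we linearize with $n=5$.

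Let $\phi_j=2\pi j/5$ be the vertex directions of the limit pentagon. Away from the nodes, define $f(\phi_j+x)=f_j(x)$ and $f(\theta+\pi)=-f(\theta)$. Thus $f(\theta)$ is the first-order inward displacement of the boundary with outer normal $e(\theta)$.

By Lemma 5(1), we can write $f=S+w$. Here $S$ is continuous, antiperiodic and a sinusoid between nodes, and each $w_j=w|_{I_j}$ satisfies the hypotheses of Lemma 2. Since $\sum_j\int_{I_j}S=0$,
$$\Delta(K_m)-\Delta(P_m)=\eta_m\sum_i\int w_i+o(\eta_m).\tag{22}$$

Fix $j$. By Lemma 4 and symmetry, $P_m$ has minimizing triples converging to the $j$th Euclidean one. The distances from their points to $K_m$ are at most
$$\delta(P_m)+\eta_mf(\theta)+o(\eta_m),\qquad \theta=\phi_j,\ \ \phi_j\pm(90^\circ+\gamma_5).$$
For the first point this follows from the definition of $f_j$, and for the other two from Lemma 5(3).

A motion asymptotic to translation by $\eta_mc$ adds $\eta_m\langle c,e(\theta)\rangle+o(\eta_m)$ to these bounds. Choose $c$ to equalize them. Lemma 1 then gives $\delta(K_m)-\delta(P_m)\le\eta_m\ell_j(f)+o(\eta_m)$, where
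$$\ell_j(f)=\lambda_0\Bigl(f(\phi_j)-\frac{f(\phi_j+90^\circ-\gamma_5)+f(\phi_j-90^\circ+\gamma_5)}{2\sin\gamma_5}\Bigr),\qquad \lambda_0=\frac{\sin\gamma_5}{1+\sin\gamma_5}<0.28.$$

The last two evaluation points lie in $I_{j\pm1}$, where $w\ge0$. By Lemma 2,
$$\ell_j(w)\le\lambda_0w_j(0)\le0.9\int w_j.$$
Let $\operatorname{Re}(ze^{3i\theta})$ be the third harmonic of the nodal values of $S$. The even part of $S$ about $\phi_j$ is a multiple of the cosine on $[54^\circ,90^\circ]$. So the computation of (15) gives $\ell_j(S)=\lambda_0\sqrt5\operatorname{Re}(ze^{3i\phi_j})$. With (21) and (22), for every $j$,
$$C\sum_i\int w_i\le0.9\int w_j+\lambda_0\sqrt5\operatorname{Re}(ze^{3i\phi_j}).$$
Choosing $j$ with $\operatorname{Re}(ze^{3i\phi_j})\le-|z|\cos36^\circ$ forces $w=0$ and $z=0$.

The nodal values of $f=S$ are therefore a combination of $\cos\theta$, $\sin\theta$ and $\sin5\theta$. These are exactly the nodal values produced by translations and by rotation about the centre. So $f_j=X_j$ for an infinitesimal isometry $X$.

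By Lemma 5(2), a motion asymptotic to $\eta_mX$ takes $P_m$ to a regular pentagon $P_m'$ whose vertices $a_j'$ are within $o(\eta_m)$ of $K_m$. Then $K_m\subset\bigcap_jB(a_j',1+o(\eta_m))$, so $K_m$ lies within $o(\eta_m)$ of $P_m'$. The two one-sided Hausdorff distances are equal, so $d_H(K_m,P_m')=o(\eta_m)$. This contradicts the choice of $P_m$. ∎
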